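\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The Segal-Bargmann theorem for root systems]{A short proof of the
Segal-Bargmann theorem for root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{33C67}
\keywords{Heat equation, hypergeometric functions, Segal-Bargmann transform,
Plancherel formula}

\begin{abstract}
\'Olafsson and Schlichtkrull showed that the heat flow attached to a
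non-negative multiplicity function on a root system maps the invariant
$L^2$-functions unitarily onto a Hilbert space of holomorphic functions. They
deduced this from Opdam's Plancherel theorem and the classical Segal-Bargmann
theorem. We give a short proof which assumes neither. The main point is that the
relevant Hermitian form on the Weyl chamber is invariant under translation in a
fixed direction. It can therefore be evaluated at infinity, where it is Euclidean.
\end{abstract}
\maketitle

\section*{Introduction}
\noindent
On $\R^r$ the heat flow at time $t>0$ turns a square integrable function $f$ into
the restriction of an entire function $F$, and
\begin{equation}\label{eq-flat}
\|f\|^2=(2\pi t)^{-r/2}\int_{\C^r}|F(x+iy)|^2e^{-|y|^2/2t}\,dx\,dy .
\end{equation}
Every entire function for which the right side is finite arises in this way
\cite{B61,S78}. The map $f\mapsto F$ is the \textit{Segal-Bargmann transform}.
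Analogous theorems were found by Hall \cite{H94} for compact groups, by Stenzel
\cite{S99} for compact symmetric spaces, and by Hall and Mitchell \cite{HM05} and
Kr\"otz, \'Olafsson and Stanton \cite{KOS05} for noncompact ones.

In \cite{OS07}, \'Olafsson and Schlichtkrull treated the Heckman-Opdam Laplacian
$L$ of an arbitrary root system with multiplicities $m_\alpha\ge0$. This includes
the $K$-invariant functions on every symmetric space $G/K$ of noncompact type.
Their main theorem says that (\ref{eq-flat}) persists if $F$ is replaced by
$e^{t|\rho|^2}\gL F$, where $\gL$ is an operator built from the hypergeometric
Fourier transform and the $c$-function.

The proof in \cite{OS07} is a reduction to (\ref{eq-flat}) and to the Plancherel
theorem of Opdam \cite{O95}. The difficulty lies in the latter: once the Gaussian
integral over $y$ is carried out, the identity to be proved is the Plancherel
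identity. Opdam's argument (see also \cite[\S5]{O99}) passes through a
Paley-Wiener theorem, Peetre's characterization of differential operators, a
commuting family of operators, and asymptotic formulas of van den Ban and
Schlichtkrull \cite{BS97}. Cherednik \cite{C97} gave another proof of the
inversion formula, using degenerate double affine Hecke algebras.

The proof given here needs none of these steps. It starts from the existence and
the standard bound of the hypergeometric functions (Theorem \ref{th-HO}), on which
the earlier proofs also rest. Beyond that it uses only the operator $L$ and
Euclidean Fourier analysis. Consider the Hermitian form
$\langle\gL f,\gL g\rangle$ on functions supported in the Weyl chamber. The
operator $L$ is symmetric for this form. By a contour shift, so is multiplication
by a linear function. Hence their commutator is skew. After conjugation by the
square root of the density, the commutator is a directional derivative. So the
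form does not change when $f$ and $g$ are translated to infinity, and there the
Riemann-Lebesgue lemma evaluates it.

We have not found this commutator argument in the literature. The other
ingredients are known. Lemma \ref{le-series} is a form of Gangolli's estimate
\cite{Ga71}. The contour shift is that of Helgason, Gangolli and Rosenberg, see
\cite{R77} and \cite[Ch.~IV, \S7]{He84}, with the choice of contour that is usual
for heat kernels \cite{AJ99}. Combining a one-sided support property with symmetry
is an idea from \cite{BS97,O95}. That the Plancherel density can be read off at
infinity goes back to Weyl and Harish-Chandra; see \cite{HT20,KKS} for recent
versions. Lemma \ref{le-onto} uses Gaffney's cutoff functions \cite{G54} and the
standard asymptotics of free wave packets \cite[Theorem IX.31]{RS75}.

The first section recalls the hypergeometric functions and proves that $\gL$ is
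an isometry. The second section solves the heat equation and finds the range of
$\gL$. The result, Theorem \ref{th-main}, contains both descriptions of the image
given in \cite{OS07}. Its final deduction is essentially that of \cite{OS07}; the
simplification is that Lemmas \ref{le-linear}, \ref{le-isometry} and
\ref{le-onto} replace the theory quoted there.

\section{The Hypergeometric Fourier Transform on a Weyl Chamber}
\noindent
After fixing notation, we compare the hypergeometric Fourier transform with the
Euclidean one and prove that it preserves norms.

\subsection{The hypergeometric functions}
Let $\fa$ be a Euclidean space of dimension $r$, identified with its dual and with
the group $A=\exp\fa$. The inner product $(\cdot,\cdot)$ is extended bilinearly to
$\fa_\C$, and $e^\gl$ is the function $x\mapsto e^{(\gl,x)}$. We write $dx$ for
Lebesgue measure and $d\gl$ for $(2\pi)^{-r}$ times Lebesgue measure, so that the
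Fourier transform $\hat f(\gl)=\int f(x)e^{-i(\gl,x)}dx$ is unitary.

Let $\Delta$ be a root system spanning $\fa$, possibly non-reduced, with Weyl
group $W$, positive roots $\Delta^+$, simple roots $\alpha_1,\dots,\alpha_r$ and
open positive chamber $\fa^+$. Put $\Gamma_+=\sum_j\mathbb N_0\alpha_j$. Fix a
$W$-invariant function $m\ge0$ on $\Delta$, extended by zero, and set
$$\rho=\frac12\sum_{\alpha\in\Delta^+}m_\alpha\alpha,\qquad
\delta(x)=\prod_{\alpha\in\Delta^+}|2\sinh(\alpha,x)|^{m_\alpha},\qquad
d\mu=\delta\,dx .$$
With $L_\fa$ the Euclidean Laplacian, the operator $L$ is given off the walls by
$$Lu=L_\fa u+\sum_{\alpha\in\Delta^+}m_\alpha\coth(\alpha,x)\,\partial_\alpha u
=\delta^{-1}\operatorname{div}(\delta\nabla u).$$

The \textit{Harish-Chandra series}
$\Phi_\gl=e^{\gl-\rho}\sum_{\gamma\in\Gamma_+}\Gamma_\gamma(\gl)e^{-\gamma}$ is
determined by $\Gamma_0=1$ and $L\Phi_\gl=((\gl,\gl)-|\rho|^2)\Phi_\gl$. With
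$\gl_\alpha=(\gl,\alpha)/(\alpha,\alpha)$, the $c$-function is
$$c(\gl)=\kappa_0\prod_{\alpha\in\Delta^+,\ \alpha/2\notin\Delta}
\frac{2^{-\gl_\alpha}\Gamma(\gl_\alpha)}
{\Gamma(\frac12(\gl_\alpha+m_\alpha/2+1))\,
\Gamma(\frac12(\gl_\alpha+m_\alpha/2+m_{2\alpha}))}.$$
The value of the normalizing constant $\kappa_0>0$ will play no role. For real
$\gl$, the function $|c(i\gl)|^2=c(i\gl)c(-i\gl)$ is a product over all
indivisible roots, so it is $W$-invariant. By the duplication formula, $1/c$ is a
constant times a product of quotients $\Gamma(z+p)/\Gamma(z)$, where $p\ge0$ and
$z$ is $\gl_\alpha/2$ or $(\gl_\alpha+1)/2$. Hence $1/c$ is holomorphic near the
tube $T=\overline{\fa^+}+i\fa$, and Stirling's formula gives
\begin{equation}\label{eq-c}
|c(\zeta)|^{-1}\le C(1+|\zeta|)^N,\qquad \zeta\in T.
\end{equation}

For generic $\gl$, in particular for regular $\gl\in i\fa$, the
\textit{hypergeometric function} is defined on $\fa^+$ by
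\begin{equation}\label{eq-phi}
\varphi_\gl=\sum_{w\in W}c(w\gl)\Phi_{w\gl}.
\end{equation}
Note that $\overline{\varphi_\gl(x)}=\varphi_{\bar\gl}(x)$. Let
$\Omega=\{y\in\fa\mid\forall\alpha\in\Delta:|(\alpha,y)|<\pi/2\}$ and
$A(\Omega)=\fa+i\Omega$. The following is all that we quote from the theory.

\begin{theorem}[Heckman, Opdam]\label{th-HO}
The function $\varphi_\gl(z)$ extends holomorphically to
$(\gl,z)\in\fa_\C\times A(\Omega)$. It is $W$-invariant in each variable, and
$L\varphi_\gl=((\gl,\gl)-|\rho|^2)\varphi_\gl$. There is a constant $C$ such that
for all $\gl\in\fa_\C$, $x\in\fa$ and $y\in\Omega$,
\begin{equation}\label{eq-bound}
|\varphi_\gl(x+iy)|\le C\exp\Big(|\gl||y|+\max_{w\in W}\Re(w\gl,x)\Big).
\end{equation}
\end{theorem}
\begin{proof}
See \cite[Part I, Ch.~4]{HS94}, and \cite[Proposition 6.1]{O95} for
(\ref{eq-bound}). These proofs do not use the Plancherel theorem.
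\end{proof}

\subsection{Comparison with the Euclidean transform}
On $\fa^+$ we have
$$D:=\delta^{1/2}(L+|\rho|^2)\delta^{-1/2}=L_\fa-V,\qquad
V=\delta^{-1/2}L_\fa(\delta^{1/2})-|\rho|^2 .$$
Write $\delta^{1/2}=e^\rho q$, where
$q=\prod_{\alpha\in\Delta^+}(1-e^{-2\alpha})^{m_\alpha/2}$. As a function of the
variables $e^{-\alpha_1},\dots,e^{-\alpha_r}$, $q$ is holomorphic and without
zeros in the unit polydisc. Therefore
$$V=(L_\fa q+2\partial_\rho q)/q=\sum_{\nu\in\Gamma_+\setminus\{0\}}v_\nu e^{-\nu},$$
with absolute convergence on $\fa^+$. The series
$$\psi_\zeta:=\delta^{1/2}\Phi_{-\zeta}
=e^{-\zeta}\sum_{\gamma\in\Gamma_+}a_\gamma(\zeta)e^{-\gamma}$$
satisfies $D\psi_\zeta=(\zeta,\zeta)\psi_\zeta$. With $a_\gamma=0$ for
$\gamma\notin\Gamma_+$, this means
\begin{equation}\label{eq-rec}
a_0=1,\qquad(\gamma,\gamma+2\zeta)\,a_\gamma=\sum_{\nu\ne0}v_\nu a_{\gamma-\nu}.
\end{equation}

\begin{lemma}\label{le-series}
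Let $b_\gamma=\sup_T|a_\gamma|$. Then
$\sum_\gamma b_\gamma e^{-(\gamma,x)}<\infty$ for every $x\in\fa^+$.
\end{lemma}
\begin{proof}
Put $\beta_\gamma=b_\gamma e^{-(\gamma,x)/2}$ and $S=\sum|v_\nu|e^{-(\nu,x)/2}$.
Since $\Re(\gamma,\gamma+2\zeta)\ge|\gamma|^2$ on $T$, (\ref{eq-rec}) gives
$|\gamma|^2\beta_\gamma\le S\max_{\nu\ne0}\beta_{\gamma-\nu}$. By induction on the
height, each $\beta_\gamma$ is finite and at most the largest of the finitely many
$\beta_\kappa$ with $|\kappa|^2\le S$. As $\sum e^{-(\gamma,x)/2}<\infty$, the
lemma follows.
\end{proof}

Thus $\psi_\zeta(x)$ is continuous in $\zeta\in T$ and holomorphic in the
interior, and
\begin{equation}\label{eq-psi}
|\psi_\zeta(x)|\le Ce^{-\Re(\zeta,x)}
\end{equation}
for $\zeta\in T$ and $x$ in a compact subset of $\fa^+$.

Let $L^2_c$ be the space of functions in $L^2(\fa^+,dx)$ with compact support in
$\fa^+$. For $f\in L^2_c$ and $\gl\in\fa^+$ define
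$$Uf(\gl)=\frac1{c(-i\gl)}\int_{\fa^+}f\,\delta^{1/2}\varphi_{-i\gl}\,dx,\qquad
U_0f(\gl)=\sum_{w\in W}\sigma_w(\gl)\hat f(w\gl),$$
where $\sigma_w(\gl)=c(-iw\gl)/c(-i\gl)$ has modulus one. Norms and inner products
of these functions are taken in $L^2(\fa^+,d\gl)$. By (\ref{eq-phi}),
$$Uf(\gl)=\sum_{w\in W}\sum_{\gamma\in\Gamma_+}
\sigma_w(\gl)\,a_\gamma(iw\gl)\,\widehat{e^{-\gamma}f}(w\gl),$$
and the terms with $\gamma=0$ make up $U_0f$. Fix a unit vector $\eta\in\fa^+$. If
$\supp f\subset s\eta+\fa^+$ with $s>0$, the Euclidean Plancherel theorem gives
\begin{equation}\label{eq-compare}
\|Uf-U_0f\|\le\varepsilon(s)\|f\|,\qquad
\varepsilon(s):=|W|\sum_{\gamma\ne0}b_\gamma e^{-s(\gamma,\eta)} .
\end{equation}
By Lemma \ref{le-series}, $\varepsilon(s)$ is finite and tends to $0$ as
$s\to\infty$. In particular, the Hermitian form
$$B(f,g):=\langle Uf,Ug\rangle,\qquad f,g\in L^2_c,$$
is bounded on $L^2(K)$ for each compact set $K\subset\fa^+$.

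\subsection{The isometry}
Let $\ell(x)=(\eta,x)$. Since $\eta$ is dominant, we have
$\ell(x)=\max_w(w\eta,x)\ge0$ for $x\in\fa^+$.

\begin{lemma}\label{le-linear}
$B(\ell f,g)=B(f,\ell g)$ for all $f,g\in L^2_c$.
\end{lemma}
\begin{proof}
Suppose first that $\ell(x)-\ell(y)\ge d>0$ for all $x\in\supp f$ and
$y\in\supp g$. We claim that $B(f,g)=0$. For $t>0$, Fubini's theorem gives
$$\langle e^{-t|\gl|^2}Uf,Ug\rangle
=\iint k_t(x,y)f(x)\overline{g(y)}\,\delta(y)^{1/2}\,dx\,dy,$$
where
\begin{align*}
k_t(x,y)&=\int_{\fa^+}e^{-t|\gl|^2}\,
\frac{\delta(x)^{1/2}\varphi_{-i\gl}(x)\,\varphi_{i\gl}(y)}{c(-i\gl)c(i\gl)}\,d\gl\\
&=\int_{\fa}e^{t(\zeta,\zeta)}\,
\frac{\psi_\zeta(x)\varphi_\zeta(y)}{c(\zeta)}\bigg|_{\zeta=i\gl}d\gl .
\end{align*}
In the second line we expanded $\varphi_{-i\gl}(x)$ by (\ref{eq-phi}) and used the
$W$-invariance of the other factors. The last integrand is continuous on $T$ and
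holomorphic inside. By (\ref{eq-c}), (\ref{eq-bound}) and (\ref{eq-psi}), at
$\zeta=R\eta+i\gl$ with $R\ge0$ it is bounded by
$$C(1+R+|\gl|)^Ne^{-t|\gl|^2+tR^2-Rd},$$
uniformly for $x\in\supp f$ and $y\in\supp g$. By Cauchy's theorem in the variable
$(\zeta,\eta)$ we may move the contour to $R\eta+i\fa$. The choice $R=d/2t$ gives
$k_t=O(t^{-N-r/2}e^{-d^2/4t})$ as $t\to0$, which proves the claim.

Now let $f,g$ be arbitrary, and let $P_s$ be multiplication by the indicator
function of $\{\ell>s\}$. We have shown that $B(P_{s+d}f,(1-P_s)g)=0$. Letting
$d\to0$ gives $B(P_sf,g)=B(P_sf,P_sg)$. Since $B$ is Hermitian, also
$B(f,P_sg)=B(P_sf,P_sg)$. Hence $B(P_sf,g)=B(f,P_sg)$. Integrate this over $s>0$,
using $\ell f=\int_0^\infty P_sf\,ds$.
\end{proof}

\begin{lemma}\label{le-isometry}
$U$ extends to an isometry $L^2(\fa^+,dx)\to L^2(\fa^+,d\gl)$.
\end{lemma}
\begin{proof}
It suffices to prove $\|Uf\|=\|f\|$ for $f\in C_c^\infty(\fa^+)$. Integration by
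parts gives $UDf=-|\gl|^2Uf$. Thus on $C_c^\infty(\fa^+)$ both $D$ and $\ell$ are
symmetric for $B$, and so
$$D\ell-\ell D=2\partial_\eta$$
is skew. The translates $f_s(x)=f(x-s\eta)$, $s\ge0$, lie in $C_c^\infty(\fa^+)$,
and
$$\frac d{ds}B(f_s,f_s)=-B(\partial_\eta f_s,f_s)-B(f_s,\partial_\eta f_s)=0 .$$
Together with (\ref{eq-compare}) this shows that
$$\|Uf\|^2=\lim_{s\to\infty}\|U_0f_s\|^2=\lim_{s\to\infty}\int_{\fa^+}
\Big|\sum_{w\in W}e^{-is(\gl,w^{-1}\eta)}\sigma_w(\gl)\hat f(w\gl)\Big|^2d\gl .$$
The vectors $w^{-1}\eta$ are distinct, so the mixed terms tend to zero by the
Riemann-Lebesgue lemma. The other terms add up to
$\int_\fa|\hat f|^2d\gl=\|f\|^2$.
\end{proof}

We translate this into the notation of \cite{OS07}. For
$f\in(L^1\cap L^2)(\fa,d\mu)^W$, the \textit{hypergeometric Fourier transform}
$\cF f$ and the function $\gL f$ are defined by
\begin{equation}\label{eq-Lambda}
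\cF f(\gl)=\int_\fa f\varphi_{-i\gl}\,d\mu,\qquad
\widehat{\gL f}(\gl)=\frac{\cF f(\gl)}{|W|\,c(-i\gl)} .
\end{equation}
Let $L^2(\fa)^\tau$ be the space of all $g\in L^2(\fa,dx)$ for which
$c(-i\gl)\hat g(\gl)$ is $W$-invariant. The maps
\begin{align*}
L^2(\fa,d\mu)^W&\to L^2(\fa^+,dx),& f&\mapsto f_+:=\delta^{1/2}f|_{\fa^+},\\
L^2(\fa)^\tau&\to L^2(\fa^+,d\gl),& g&\mapsto\hat g|_{\fa^+}
\end{align*}
are bijective, and both divide squared norms by $|W|$. Moreover
\begin{equation}\label{eq-LU}
\widehat{\gL f}\,|_{\fa^+}=Uf_+ .
\end{equation}
This holds by definition if $f_+\in L^2_c$, and for $f\in L^1\cap L^2$ by
truncation, because $\varphi_{-i\gl}$ is bounded. Hence $\gL$ extends to an
isometry $L^2(\fa,d\mu)^W\to L^2(\fa)^\tau$ satisfying (\ref{eq-LU}). The second
formula in (\ref{eq-Lambda}) then gives the continuous extension of $\cF$.

\section{The Heat Equation and Its Image}
\noindent
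We now consider the Cauchy problem $\partial_tu=Lu$ with initial value in
$L^2(\fa,d\mu)^W$. Put $e_t(\gl)=e^{-t(|\gl|^2+|\rho|^2)}$.

\begin{lemma}\label{le-heat}
Let $h\in L^2(\fa^+,d\gl)$. For $t>0$,
$$u_t(z)=\int_{\fa^+}e_t(\gl)h(\gl)\frac{\varphi_{i\gl}(z)}{c(i\gl)}\,d\gl$$
is a $W$-invariant holomorphic function on $A(\Omega)$. It is smooth in $(t,z)$,
it solves $\partial_tu=Lu$, and $(u_t)_+=U^*(e_th)$.
\end{lemma}
\begin{proof}
By (\ref{eq-c}) and (\ref{eq-bound}), $\varphi_{i\gl}(z)/c(i\gl)$ grows at most
exponentially in $\gl$, uniformly in $z$. So the integral is holomorphic for
$\Re t>0$, $z\in A(\Omega)$, and may be differentiated under the integral sign.
By Fubini's theorem, $\int(u_t)_+\bar f\,dx=\langle e_th,Uf\rangle$ for all
$f\in L^2_c$, which is the last assertion.
\end{proof}

For $h=Uf_+$ with $f\in L^2(\fa,d\mu)^W$, the function $u_t$ is the
\textit{Segal-Bargmann transform} of \cite{OS07},
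$$H_tf(z)=\frac1{|W|^2}\int_\fa e_t(\gl)\,\cF f(\gl)\,\varphi_{i\gl}(z)\,
\frac{d\gl}{|c(i\gl)|^2}.$$
Since $U^*U=1$, it tends to $f$ in $L^2(\fa,d\mu)$ as $t\to0$.

\begin{lemma}\label{le-onto}
$U$ is surjective. Hence $\gL:L^2(\fa,d\mu)^W\to L^2(\fa)^\tau$ is unitary.
\end{lemma}
\begin{proof}
The range of an isometry is closed, so we assume $U^*h=0$ and show that $h=0$.
In $L^2(\fa,d\mu)$ the functions $u_t$ of Lemma \ref{le-heat} satisfy
$\|u_t\|^2\le|W|\|h\|^2$, and they tend to $0$ as $t\to0$. For real
$\chi\in C_c^\infty(\fa)$, integration by parts gives
$$\frac d{dt}\|\chi u_t\|^2=2\Re\langle Lu_t,\chi^2u_t\rangle
=2\|u_t\nabla\chi\|^2-2\|\nabla(\chi u_t)\|^2 .$$
The walls contribute nothing, because $m\ge0$ implies that $\delta$ has locally
integrable weak derivatives. Thus
$\|\chi u_t\|^2\le2t|W|\|h\|^2\sup|\nabla\chi|^2$. Taking $\chi(x)=\chi_0(x/n)$
with $\chi_0=1$ near $0$ and letting $n\to\infty$, we get $u_t=0$.

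For $f\in L^2_c$, the function $z\mapsto\langle e^{-z|\gl|^2}Uf,h\rangle$
therefore vanishes for $z>0$. It is continuous for $\Re z\ge0$ and holomorphic
inside, so
\begin{equation}\label{eq-perp}
h\perp e^{is|\gl|^2}Uf\qquad(s\in\R,\ f\in L^2_c).
\end{equation}
Given $k\in C_c^\infty(\fa^+)$ and $s>0$, let
$g_s(x)=(4\pi is)^{-r/2}e^{i|x|^2/4s}k(x/2s)$. The norm of $g_s$ does not depend on
$s$, and its support is $2s\supp k$. So $Ug_s-U_0g_s\to0$ as $s\to\infty$, by
(\ref{eq-compare}). Completing the square, we find
$$e^{is|\gl|^2}\hat g_s(\gl)
=\Big(\frac s{\pi i}\Big)^{r/2}\int e^{is|x-\gl|^2}k(x)\,dx
=(e^{iL_\fa/4s}k)(\gl),$$
which tends to $k$ in $L^2(\fa)$. Since $k(w\gl)=0$ for $\gl\in\fa^+$ and $w\ne1$,
it follows that $e^{is|\gl|^2}Ug_s\to k$ in $L^2(\fa^+,d\gl)$. By (\ref{eq-perp}),
$h\perp k$ for every $k$, and so $h=0$.
\end{proof}

For an entire function $G$ on $\fa_\C$ put
$$\|G\|_t^2=\int_{\fa_\C}|G(x+iy)|^2\omega_t(y)\,dx\,dy,\qquad
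\omega_t(y)=(2\pi t)^{-r/2}e^{2t|\rho|^2-|y|^2/2t}.$$
The next lemma is the classical computation behind (\ref{eq-flat}).

\begin{lemma}\label{le-gauss}
A function $g\in L^2(\fa,dx)$ has an entire extension $G$ with $\|G\|_t<\infty$ if
and only if $\hat g/e_t\in L^2(\fa,d\gl)$. In that case
$\|G\|_t=\|\hat g/e_t\|$.
\end{lemma}
\begin{proof}
We have $\int e^{-2(\gl,y)}\omega_t(y)\,dy=e_t(\gl)^{-2}$. So in both directions
it suffices to see that $G(\cdot+iy)$ has Fourier transform $e^{-(\gl,y)}\hat g$
for almost all $y$. If $\hat g/e_t\in L^2$, this is clear for the entire function
$G(z)=\int\hat g(\gl)e^{i(\gl,z)}d\gl$.

Conversely, let $\|G\|_t<\infty$. Then $G(\cdot+iy)\in L^2$ for almost all $y$,
and $G$ is bounded on each tube $|y|\le R$ by the mean value inequality. If
$\hat k\in C_c^\infty(\fa)$, both sides of
$$\int G(x+z)\overline{k(x)}\,dx
=\int e^{i(\gl,z)}\hat g(\gl)\overline{\hat k(\gl)}\,d\gl$$
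are entire in $z$. They agree for real $z$, hence also for $z=iy$.
\end{proof}

We can now prove the theorem of \'Olafsson and Schlichtkrull. For a function $F$
on $A(\Omega)$, we write $\gL F$ for $\gL(F|_\fa)$, and also for its entire
extension if there is one.

\begin{theorem}[The image of the transform]\label{th-main}
Let $m\ge0$ and $t>0$. For a $W$-invariant holomorphic function $F$ on
$A(\Omega)$ the following are equivalent:
\begin{enumerate}
\item $F=H_tf$ for some $f\in L^2(\fa,d\mu)^W$;
\item $F|_\fa\in L^2(\fa,d\mu)$ and
$\cF(F|_\fa)/e_t\in L^2(\fa,|c(i\gl)|^{-2}d\gl)$;
\item $F|_\fa\in L^2(\fa,d\mu)$, and $\gL F$ extends to an entire function with
$\|\gL F\|_t<\infty$.
\end{enumerate}
These functions form a Hilbert space $\cH_t(m)$ with the inner product
$$\langle F_1,F_2\rangle=\int_{\fa_\C}\gL F_1(x+iy)\,\overline{\gL F_2(x+iy)}\,
\omega_t(y)\,dx\,dy,$$
and $H_t:L^2(\fa,d\mu)^W\to\cH_t(m)$ is a unitary isomorphism. Furthermore, $\gL$
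maps $\cH_t(m)$ onto the space of entire functions $G$ with $\|G\|_t<\infty$ and
$G|_\fa\in L^2(\fa)^\tau$.
\end{theorem}
\begin{proof}
Since $UU^*=1$, Lemma \ref{le-heat} and (\ref{eq-LU}) give
\begin{equation}\label{eq-mult}
\widehat{\gL H_tf}=e_t\,\widehat{\gL f}.
\end{equation}
By (\ref{eq-Lambda}), the second condition in (2) says that
$\widehat{\gL F}/e_t\in L^2(\fa,d\gl)$. So (1) implies (2), and (2) is equivalent
to (3) by Lemma \ref{le-gauss}. The same lemma gives
\begin{equation}\label{eq-norm}
\|\gL H_tf\|_t=\|\gL f\|=\|f\|.
\end{equation}

Let $G$ be entire with $\|G\|_t<\infty$ and $g=G|_\fa\in L^2(\fa)^\tau$. By Lemmas
\ref{le-gauss} and \ref{le-onto}, $\hat g/e_t=\widehat{\gL f}$ for some $f$, and
then $G=\gL H_tf$ by (\ref{eq-mult}). If $F$ satisfies (3), apply this to
$G=\gL F$. As $\gL$ is injective, $F=H_tf$ on $\fa$, and hence on $A(\Omega)$.
This proves the equivalence and the last assertion. Finally, (\ref{eq-norm}) shows
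that $H_t$ is a norm preserving linear bijection onto $\cH_t(m)$, which is
therefore complete.
\end{proof}

\begin{example}\textbf{(Symmetric spaces of complex type).}
Let $\Delta$ be reduced and $m_\alpha=2$ for all $\alpha$. On $\fa^+$, the function
$\delta^{1/2}$ equals the Weyl denominator $j=\sum_w\sign(w)e^{w\rho}$. Hence
$V=0$, and $U=U_0$ without any passage to infinity. As $1/c(\gl)$ is a multiple of
$\prod_{\alpha\in\Delta^+}\gl_\alpha$, we have $\sigma_w=\sign(w)$. So
$L^2(\fa)^\tau$ consists of the alternating functions, and $\gL f=jf$. By Theorem
\ref{th-main}, $f\mapsto jH_tf$ is a unitary map onto the alternating entire
functions $G$ with $\|G\|_t<\infty$. This is the theorem of Hall and Mitchell
\cite{HM05} on $K$-invariant functions.
\end{example}

\end{document}
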